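\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{Fa}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\coOmega}{{\rm co}\Omega}
\newcommand{\Tcog}{\operatorname{T-cograde}_\omega}
\newcommand{\Ecog}{\operatorname{E-cograde}_\omega}
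\newcommand{\sTcog}{\operatorname{s.T-cograde}_\omega}
\newcommand{\sEcog}{\operatorname{s.E-cograde}_\omega}
\newcommand{\Pid}{\mathcal{P}_\omega(R)\text{-}\!\id_R}
\newcommand{\Ipd}{\mathcal{I}_\omega(R^{op})\text{-}\!\pd_{R^{op}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\large\bf The Optimal Bound in the Dual\\ Auslander--Bridger Approximation Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip
\begin{quote}
For a semidualizing bimodule $_R\omega_S$ over arbitrary rings, Tang and Huang showed that a module satisfying $n$ cograde conditions can be approximated, without changing $\Ext_R^i(\omega,-)$ for $1\le i\le n$, by a module of $\Add_R\omega$-coresolution dimension at most $n$. We drop the cograde conditions and determine the least bound on this dimension that works for all modules. When $R$ is semiperfect, it is the largest coresolution dimension of the first $n$ syzygies of $\omega$. We also give necessary and sufficient conditions for the bound $n$, both for one module and for all modules, and extend the symmetry of the strong cograde conditions. For finite-dimensional algebras we classify the bounded sequences of optimal bounds, and show that attaining them may require infinitely generated modules.
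\end{quote}

\section{\bf Introduction}

The approximation theorem of Auslander and Bridger (\cite{AB}, \cite[Proposition 3.8]{FGR}) replaces a finitely generated module $M$ over a noetherian ring $\Lambda$ by a module of projective dimension at most $n$ having the same $\Ext^i_\Lambda(-,\Lambda)$ for $1\le i\le n$. It assumes that $\Ext^i_\Lambda(M,\Lambda)$ has grade at least $i$ in this range. Tang and Huang proved a dual theorem for a semidualizing bimodule $_R\omega_S$. To state it, call a homomorphism $f:U\to M$ of left $R$-modules an {\bf $(n,m)$-approximation} if $U$ has an $\Add_R\omega$-coresolution of length at most $m$ and $\Ext_R^i(\omega,f)$ is bijective for $1\le i\le n$. Then \cite[Theorem 6.3]{TH2} says that $M$ has an $(n,n)$-approximation provided that
\begin{equation}\label{eq:hyp}
\Tcog\Ext^i_R(\omega,M)\ge i\quad\text{for } 1\le i\le n.
\end{equation}

Much is known about the hypotheses of these theorems. By work of Auslander and Reiten \cite{AR} and Hoshino and Nishida \cite{HN}, the grade hypothesis holds for all finitely generated modules exactly over the quasi Auslander $n$-Gorenstein rings; see Huang and Iyama \cite[Theorems 4.1 and 4.4]{HI}. Tang and Huang \cite{TH3} characterized the bimodules for which all modules satisfy \eqref{eq:hyp}. These results impose a condition at every level $i\le n$. We study the conclusion instead, for one fixed $n$ and with no condition at the lower levels.

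The contents of the sections are the following.

Section 2 fixes the notation and records some closure properties of the modules of bounded relative dimension.

In Section 3, we attach $n$ obstruction modules to a module $M$, and prove that $M$ has an $(n,n)$-approximation if and only if they vanish (Theorem \ref{thm:one}). It follows that \eqref{eq:hyp} is equivalent to the existence of $(i,i)$-approximations for all $i\le n$. Criteria for related approximations of a single module are known: for spherical and cospherical approximations see \cite{AB,Ta,TH1}, and for origin extensions over noetherian rings, the closest classical counterpart, see Otake \cite{O}.

Section 4 contains the main result. We define a number $\delta_n(\omega)$ by a splitting condition on the syzygies $\Omega^1,\dots,\Omega^n$ of $_R\omega$. Over arbitrary rings, and without any cograde assumption, we prove that \emph{every left $R$-module has an $(n,m)$-approximation if and only if $m\ge\delta_n(\omega)$, and if and only if the single module $\Omega^1\oplus\cdots\oplus\Omega^n$ has one} (Theorem \ref{thm:main}). If $R$ is semiperfect and the syzygies are minimal, then
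$$\delta_n(\omega)=\max\{\Pid\Omega^i\mid 1\le i\le n\}.$$
For $m=n$ there is an equally explicit criterion over all rings: the conclusion of \cite[Theorem 6.3]{TH2} holds for every module if and only if the first $n$ cosyzygies of the character module of $_R\omega$ have $\omega$-injective resolutions of length at most $n$ (Theorem \ref{thm:nn}).

In Section 5, we apply these results to the equivalence of the two strong cograde conditions in degrees $1\le i\le n$ proved in \cite[Theorem 6.9]{TH2}. We show that it holds on any interval $a<i\le b$ such that $\delta_a\le a$ on both sides (Theorem \ref{thm:sym}).

Section 6 treats an artin algebra $\Lambda$. The conclusion of the approximation theorem holds for all finitely generated modules if and only if the first $n$ cosyzygies of $\Lambda_\Lambda$ have projective dimension at most $n$. We determine all bounded sequences $(\delta_n)_{n\ge1}$ that occur; in particular, the set of levels at which the conclusion fails can be any finite set (Theorem \ref{thm:real}). Finally we construct algebras with $\delta_2\le5$ over which the finitely generated $(2,m)$-approximations of a simple module require arbitrarily large $m$ (Theorem \ref{thm:big}).

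\section{\bf Preliminaries}

All rings are associative and unital. We write $\Mod R$ for the category of left $R$-modules and $\D(R)$ for its derived category; right modules are modules over $R^{op}$. Complexes are graded cohomologically, $\D^{\le n}$ and $\D^{\ge n}$ consist of the complexes with cohomology in the indicated degrees, and $\tau_{\le n}$ is the canonical truncation. The $i$-th cosyzygy in the minimal injective resolution of $M$ is $\coOmega^i(M)$, and $(-)^+=\Hom_{\mathbb Z}(-,\mathbb{Q}/\mathbb{Z})$. The class of direct summands of direct sums (resp.\ finite direct sums) of copies of $M$ is $\Add_RM$ (resp.\ $\add_RM$).

\begin{df}[\cite{HW}]
A bimodule $_R\omega_S$ is {\bf semidualizing} if on each side it has a resolution by finitely generated projective modules and no self-extensions of positive degree, and the homothety maps $R\to\Hom_{S^{op}}(\omega,\omega)$ and $S\to\Hom_R(\omega,\omega)$ are bijective.
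\end{df}

We fix such a bimodule and put $(-)_*=\Hom_R(\omega,-)$. There are two adjoint pairs $(F,G)$ and $(F',G')$ of functors between derived categories, where
$$F=\omega\otimes^{\mathbf L}_S-,\quad G=\RHom_R(\omega,-),\quad F'=-\otimes^{\mathbf L}_R\omega,\quad G'=\RHom_{S^{op}}(\omega,-).$$
The functor $F$ preserves $\D^{\le0}$ and $G$ preserves $\D^{\ge0}$. The classes of {\bf $\omega$-projective} left $R$-modules and {\bf $\omega$-injective} right $R$-modules are
$$\mathcal{P}_\omega(R)=\{\omega\otimes_SQ\mid Q\text{ projective}\},\qquad \mathcal{I}_\omega(R^{op})=\{\Hom_{S^{op}}(\omega,J)\mid J\text{ injective}\}.$$

\begin{Fa}\label{fa}
The following statements, and those obtained by exchanging the two sides of $\omega$, are standard. For (1) and (2), see \cite{HW} and \cite[Proposition 3.4]{TH2}; (3) consists of adjunction and Hom-evaluation.
\begin{enumerate}
\item Each $\Ext^i_R(\omega,-)$ commutes with direct limits. We have $\mathcal{P}_\omega(R)=\Add_R\omega$, and $\Ext_R^{\ge1}(W,W')=0$ for $W,W'$ in this class. The functors $(-)_*$ and $\omega\otimes_S-$ are inverse equivalences between $\mathcal{P}_\omega(R)$ and the projective left $S$-modules.
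\item If $I\in\Mod R$ is injective, then $\omega\otimes_SI_*\cong I$ canonically and $\Tor^S_{\ge1}(\omega,I_*)=0$.
\item $G(N^+)\cong(F'N)^+$ and $F'(M^+)\cong(GM)^+$ for bounded complexes $N$ of right $R$-modules and $M$ of left $R$-modules.
\end{enumerate}
\end{Fa}

\begin{df}[{\cite[Definition 6.2]{TH2}}]
For $M\in\Mod R$ and $N\in\Mod S$, put
\begin{align*}
\Ecog M&=\inf\{i\ge0\mid\Ext^i_R(\omega,M)\ne0\},\\
\Tcog N&=\inf\{i\ge0\mid\Tor_i^S(\omega,N)\ne0\}.
\end{align*}
The {\bf strong} cogrades $\sEcog M$ and $\sTcog N$ are the infima of these numbers over all quotients of $M$ and all submodules of $N$, respectively.
\end{df}

Let $m\ge0$. We write $\Pid U\le m$ if there is an exact sequence $0\to U\to W^0\to\cdots\to W^m\to0$ with all $W^i\in\mathcal{P}_\omega(R)$, and denote the class of these modules by $\cU_m$. Similarly, $\Ipd V\le m$ means that there is an exact sequence $0\to X_m\to\cdots\to X_0\to V\to0$ with all $X_i\in\mathcal{I}_\omega(R^{op})$; these modules form the class $\cV_m$. Since $(\omega\otimes_SQ)^+\cong\Hom_{S^{op}}(\omega,Q^+)$, the functor $(-)^+$ sends $\cU_m$ to $\cV_m$. An $(n,n)$-approximation will be called an {\bf $n$-approximation}.

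\begin{lem}\label{lem:U}
\begin{enumerate}
\item[]
\item A module $U$ lies in $\cU_m$ if and only if $U\cong FQ$ for a complex $Q$ of projective modules in degrees $0,\dots,m$. In this case the unit $Q\to GU$ is an isomorphism.
\item A module $V$ lies in $\cV_m$ if and only if $V\cong G'J$ for a complex $J$ of injective modules in degrees $-m,\dots,0$. In this case the counit $F'V\to J$ is an isomorphism.
\item Both classes are closed under extensions and direct summands, $\cU_m$ is closed under direct sums, and $\cV_m$ is closed under direct products.
\item If $U$ is the union of a chain $X_0\subseteq X_1\subseteq\cdots$ with $X_0$ and all $X_{k+1}/X_k$ in $\cU_m$, then $U\in\cU_m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) and (2) follow from Fact \ref{fa}(1) and (2).

(3) By (1), a module $U$ lies in $\cU_m$ if and only if the counit $FGU\to U$ is invertible and $GU$ is isomorphic to a complex of projectives in degrees $0,\dots,m$. The latter means that $GU\in\D^{\le m}$ and $\Hom_{\D(S)}(GU,N[i])=0$ for all $N\in\Mod S$ and $i\ge1$. These conditions pass to extensions and summands. Likewise $V\in\cV_m$ if and only if $V\to G'F'V$ is invertible, $F'V\in\D^{\ge-m}$, and $\Hom_{\D(S^{op})}(N,F'V[i])=0$ for all $N\in\Mod S^{op}$ and $i\ge1$. The assertions on sums and products are clear.

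(4) Dimension shifting gives $\Ext^{\ge1}_R(X,W)=0$ for $X\in\cU_m$ and $W\in\mathcal{P}_\omega(R)$. So the horseshoe construction extends any coresolution of $X_k$ of length $m$ to one of $X_{k+1}$, adding a direct summand from $\mathcal{P}_\omega(R)$ to each term. The union of these coresolutions is a coresolution of $U$, and its terms are direct sums of modules in $\mathcal{P}_\omega(R)$.
\end{proof}

\section{\bf Approximations of a Single Module}

Let $M\in\Mod R$ have minimal injective resolution $I^\bullet$, and let $n\ge0$. Then $\tau_{\le n}GM$ is the complex
$$0\to {I^0}_*\to\cdots\to {I^{n-1}}_*\to\coOmega^n(M)_*\to0.$$
For $j\ge1$ we define the {\bf obstruction module}
$$O^j_n(M)=H^j(F\tau_{\le n}GM).$$
It is zero for $j>n$.

\begin{thm}\label{thm:one}
For $M\in\Mod R$ and $n\ge1$, the following are equivalent.
\begin{enumerate}
\item $M$ has an $n$-approximation $f:U\to M$.
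\item $O^j_n(M)=0$ for $1\le j\le n$.
\end{enumerate}
If they hold, $f$ can be chosen so that every homomorphism from a module in $\cU_n$ to $M$ factors through it. If moreover $S$ is left noetherian and $\Ext^i_R(\omega,M)$ is finitely generated for $0\le i\le n$, then the coresolution of $U$ can be chosen in $\add_R\omega$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ By Lemma \ref{lem:U}(1) we have $GU\in\D^{\le n}$ and $FGU\cong U$. So $Gf$ factors through a morphism $GU\to\tau_{\le n}GM$, which is bijective on cohomology in all positive degrees. Its cone $C$ therefore lies in $\D^{\le0}$. The triangle $U\to F\tau_{\le n}GM\to FC\to U[1]$ shows that $F\tau_{\le n}GM\in\D^{\le0}$.

$(2)\Rightarrow(1)$ Choose a projective resolution $P$ of $\tau_{\le n}GM$ with $P^i=0$ for $i>n$, and let $Q$ be its subcomplex $P^0\to\cdots\to P^n$. For $j\ge1$ we have
$$H^j(\omega\otimes_SQ)=H^j(\omega\otimes_SP)=O^j_n(M)=0.$$
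Thus $FQ$ is isomorphic to a module $U\in\cU_n$. Let $f:U\to M$ be adjoint to the composite $Q\to P\to GM$. The unit $Q\to GU$ is invertible and identifies $Gf$ with this composite, which is bijective on $H^i$ for $1\le i\le n$. Hence $f$ is an $n$-approximation.

Let $U'=FQ'\in\cU_n$, with $Q'$ as in Lemma \ref{lem:U}(1). Adjunction identifies $\Hom_R(U',f)$ with
$$\Hom_{\D(S)}(Q',Q)\to\Hom_{\D(S)}(Q',P)\to\Hom_{\D(S)}(Q',GM).$$
The first map is surjective, because a chain map $Q'\to P$ has its image in $Q$. The second is bijective, because $Q'\in\D^{\le n}$. Finally, under the finiteness assumptions $P$ can be chosen with finitely generated terms.
\end{proof}

This locates the hypothesis \eqref{eq:hyp} exactly. Note that $0\to M$ is a $0$-approximation.

\begin{cor}\label{cor:step}
Let $n\ge1$ and suppose that $M$ has an $(n-1)$-approximation. Then $M$ has an $n$-approximation if and only if $\Tcog\Ext^n_R(\omega,M)\ge n$. Consequently, a module satisfies \eqref{eq:hyp} if and only if it has an $i$-approximation for every $1\le i\le n$.
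\end{cor}

\begin{proof}
We have $F\tau_{\le n-1}GM\in\D^{\le0}$; this is automatic for $n=1$. Applying $F$ to the triangle
$$\tau_{\le n-1}GM\to\tau_{\le n}GM\to\Ext^n_R(\omega,M)[-n]\to(\tau_{\le n-1}GM)[1]$$
gives $O^j_n(M)\cong\Tor^S_{n-j}(\omega,\Ext^n_R(\omega,M))$ for $1\le j\le n$. Now use Theorem \ref{thm:one}.
\end{proof}

\section{\bf The Optimal Bound}

Fix a resolution $P_\bullet$ of $_R\omega$ by finitely generated projective modules. With $\Omega^0=\omega$, it splits into exact sequences
$$0\to\Omega^{i}\stackrel{\iota_i}{\longrightarrow}P_{i-1}\stackrel{\pi_{i-1}}{\longrightarrow}\Omega^{i-1}\to0\qquad(i\ge1).$$
Every element of $\Ext^i_R(\omega,M)$ is the class $[\alpha]$ of a homomorphism $\alpha:\Omega^i\to M$, and $[\alpha]=0$ if and only if $\alpha$ factors through $\iota_i$.

\begin{df}
For $n\ge1$, let $\delta_n(\omega)=\delta_n(_R\omega)$ be the least $m\ge0$ such that, for each $1\le i\le n$, there is a homomorphism $g_i:\Omega^i\to U_i$ with $U_i\in\cU_m$ for which
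$$\tbinom{\iota_i}{g_i}:\Omega^i\to P_{i-1}\oplus U_i$$
is a split monomorphism. If there is no such $m$, put $\delta_n(\omega)=\infty$.
\end{df}

The splitting means that there are $r_i:P_{i-1}\to\Omega^i$ and $h_i:U_i\to\Omega^i$ with
\begin{equation}\label{eq:split}
1_{\Omega^i}=r_i\iota_i+h_ig_i.
\end{equation}
Our main theorem shows, in particular, that $\delta_n(\omega)$ does not depend on $P_\bullet$. Its proof adapts the small object argument, as used by Eklof and Trlifaj \cite{ET}.

\begin{thm}\label{thm:main}
For $n\ge1$ and $m\ge0$, the following are equivalent.
\begin{enumerate}
\item Every left $R$-module has an $(n,m)$-approximation.
\item The module $\Omega^1\oplus\cdots\oplus\Omega^n$ has an $(n,m)$-approximation.
\item $\delta_n(\omega)\le m$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$ Let $h_i:U\to\Omega^i$ be the components of an $(n,m)$-approximation. Since $\Ext^i_R(\omega,h_i)$ is surjective, $[1_{\Omega^i}]=[h_ig_i]$ for some $g_i:\Omega^i\to U$. This gives \eqref{eq:split}.

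$(3)\Rightarrow(1)$ Choose $U_i\in\cU_m$ and $g_i,h_i,r_i$ as in \eqref{eq:split} for $1\le i\le n$. Put $U_0=\omega$ and $h_0=1_\omega$.

\smallskip
{\it Claim.} For any homomorphism $f:X\to M$, there are a module $\widetilde X\supseteq X$ with $\widetilde X/X\in\cU_m$ and an extension of $f$ to $\widetilde X$, such that $\Ker\Ext^i_R(\omega,f)$ maps to zero in $\Ext^i_R(\omega,\widetilde X)$ for $1\le i\le n$.
\smallskip

First consider one element $[\alpha]\in\Ker\Ext^i_R(\omega,f)$. Then $f\alpha=\beta\iota_i$ for some $\beta:P_{i-1}\to M$. The push-out of $\iota_i$ and $\alpha$ gives an exact sequence
$$0\to X\stackrel{j}{\longrightarrow}Y\stackrel{p}{\longrightarrow}\Omega^{i-1}\to0$$
and a map $a:P_{i-1}\to Y$ with $a\iota_i=j\alpha$ and $pa=\pi_{i-1}$. The pair $(f,\beta)$ extends $f$ to $Y$. Now pull back along $h_{i-1}$, that is, put
$$Y_\alpha=\{(y,u)\in Y\oplus U_{i-1}\mid p(y)=h_{i-1}(u)\}.$$
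We obtain an exact sequence $0\to X\to Y_\alpha\to U_{i-1}\to0$, and $f$ extends to $Y_\alpha$ through the projection to $Y$.

The class $[\alpha]$ vanishes in $\Ext^i_R(\omega,Y_\alpha)$. For $i=1$ this is clear, since $Y_\alpha\cong Y$. For $i\ge2$, choose $s:P_{i-2}\to Y$ with $ps=r_{i-1}$, and define
$$\gamma=(a-s\iota_{i-1}\pi_{i-1},\ g_{i-1}\pi_{i-1}):P_{i-1}\to Y\oplus U_{i-1}.$$
By \eqref{eq:split},
$$p(a-s\iota_{i-1}\pi_{i-1})=(1-r_{i-1}\iota_{i-1})\pi_{i-1}=h_{i-1}g_{i-1}\pi_{i-1},$$
so $\gamma$ takes values in $Y_\alpha$. Moreover $\gamma\iota_i=(j\alpha,0)$, as required.

Choose such a module $Y_\alpha$ for each element of each of the $n$ kernels. Let $\widetilde X$ be the push-out of the inclusion $\bigoplus_\alpha X\to\bigoplus_\alpha Y_\alpha$ along the summation map $\bigoplus_\alpha X\to X$. Then $\widetilde X/X$ is a direct sum of copies of $U_0,\dots,U_{n-1}$, the extensions of $f$ combine to one on $\widetilde X$, and $X\to\widetilde X$ factors through every $Y_\alpha$. This proves the claim.

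Given $M\in\Mod R$, start with the evaluation map
$$f_0:X_0=\bigoplus_{i=1}^nU_i^{(\Hom_R(U_i,M))}\longrightarrow M.$$
For $1\le i\le n$ and $\alpha:\Omega^i\to M$, equation \eqref{eq:split} gives $[\alpha]=[(\alpha h_i)g_i]$. Hence $\Ext^i_R(\omega,f_0)$ is surjective. Applying the claim repeatedly, we obtain a chain $X_0\subseteq X_1\subseteq\cdots$ with $X_{k+1}=\widetilde{X_k}$, and compatible maps $f_k:X_k\to M$. Let $f:U\to M$ be their union. Then $U\in\cU_m$ by Lemma \ref{lem:U}(4), and $\Ext^i_R(\omega,f)$ is surjective for $1\le i\le n$. By Fact \ref{fa}(1), an element of its kernel comes from $\Ker\Ext^i_R(\omega,f_k)$ for some $k$, and so is already zero in $\Ext^i_R(\omega,X_{k+1})$. Thus $f$ is an $(n,m)$-approximation.
\end{proof}

When minimal resolutions exist, the optimal bound can be read off from the syzygies.

\begin{prop}\label{prop:semi}
If $R$ is semiperfect and $P_\bullet$ is minimal, then
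$$\delta_n(\omega)=\max\{\Pid\Omega^i\mid1\le i\le n\}.$$
\end{prop}

\begin{proof}
Taking $g_i=1_{\Omega^i}$ gives the inequality $\le$. Conversely, assume \eqref{eq:split} with $U_i\in\cU_m$. The endomorphism $\iota_ir_i$ of $P_{i-1}$ has image in $\rad P_{i-1}$, so $1-\iota_ir_i$ is invertible. Then $h_ig_i=1-r_i\iota_i$ is invertible too, with inverse $1+r_i(1-\iota_ir_i)^{-1}\iota_i$. So $\Omega^i$ is a direct summand of $U_i$, and $\Omega^i\in\cU_m$.
\end{proof}

Over an arbitrary ring we use instead the minimal injective resolution
$$0\to\omega^+\to E^0\to E^1\to\cdots$$
of the right $R$-module $\omega^+$. Put $C^i=\coOmega^i(\omega^+)$, so that $C^0=\omega^+\in\cV_0$.

\begin{lem}\label{lem:cos}
If $\delta_n(\omega)\le m$, then $C^1,\dots,C^n$ and $E^0,\dots,E^{n-1}$ lie in $\cV_m$.
\end{lem}

\begin{proof}
The complex $P_\bullet^+$ is an injective resolution of $\omega^+$, so it has $E^\bullet$ as a direct summand. Thus the epimorphism $p_i:E^{i-1}\to C^i$ is a direct summand of the morphism $\iota_i^+$. Dualizing \eqref{eq:split} and passing to this summand, we get $1_{C^i}=p_it+v$, where $t:C^i\to E^{i-1}$, and $v$ factors through $U_i^+\in\cV_m$. The endomorphism $tp_i$ of the injective module $E^{i-1}$ vanishes on the essential submodule $C^{i-1}$, so $1-tp_i$ is invertible. Hence so is $v=1-p_it$. Therefore $C^i$ is a direct summand of $U_i^+$. Since $E^{i-1}$ is an extension of $C^i$ by $C^{i-1}$, both assertions follow from Lemma \ref{lem:U}(3).
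\end{proof}

For $m=n$ the converse holds. This characterizes the bimodules for which the conclusion of \cite[Theorem 6.3]{TH2} is true for all modules.

\begin{thm}\label{thm:nn}
For $n\ge1$, the following are equivalent.
\begin{enumerate}
\item Every left $R$-module has an $n$-approximation.
\item $\delta_n(\omega)\le n$.
\item $\Ipd\coOmega^i(\omega^+)\le n$ for $1\le i\le n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:cos}, only $(3)\Rightarrow(1)$ remains. We need two consequences of Fact \ref{fa}(3). First, $G(M^{++})\cong(GM)^{++}$ for $M\in\Mod R$, and $F(Y^{++})\cong(FY)^{++}$ for bounded complexes $Y$. So
\begin{equation}\label{eq:pp}
O^j_n(M^{++})\cong O^j_n(M)^{++}.
\end{equation}
Second, let $V\cong G'J\in\cV_n$ as in Lemma \ref{lem:U}(2). Then $G(V^+)\cong J^+\in\D^{\le n}$ and $F(J^+)\cong V^+$. So
\begin{equation}\label{eq:V}
O^j_n(V^+)=0\quad\text{for all }j\ge1.
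\end{equation}

By Theorem \ref{thm:one}, it suffices to show that $O^j_n$ vanishes on all modules for each $j\ge1$. This is true for $j>n$, and we argue by descending induction. Assume that $O^{j+1}_n$ vanishes on all modules, and let $N\in\Mod R^{op}$.

By (3) and Lemma \ref{lem:U}(3), the module $T=C^0\oplus\cdots\oplus C^n\oplus E^0\oplus\cdots\oplus E^{n-1}$ lies in $\cV_n$. So does the product $V=T^{\Hom(N,T)}$. Every homomorphism from $N$ to a summand of $T$ factors through the canonical map $u:N\to V$. Since $\Ext^i_{R^{op}}(-,\omega^+)$ is a quotient functor of $\Hom_{R^{op}}(-,C^i)$, the map $\Ext^i_{R^{op}}(u,\omega^+)$ is surjective for $0\le i\le n$. For $i<n$, a homomorphism $\Ker u\to E^i$ extends to $N$, and the extension factors through $u$; hence the homomorphism is zero. Thus $\Ext^i_{R^{op}}(\Ker u,\omega^+)=0$ for $i<n$.

Now $\Ext^i_{R^{op}}(X,\omega^+)\cong\Tor_i^R(X,\omega)^+\cong\Ext^i_R(\omega,X^+)$ naturally in $X$. Hence $u^+:V^+\to N^+$ is surjective on $\Ext^i_R(\omega,-)$ for $0\le i\le n$, and $\Ecog\Coker u^+\ge n$. Let $K$ and $L$ be the kernel and the image of $u^+$. The inclusion $L\subseteq N^+$ is then both injective and surjective on $\Ext^i_R(\omega,-)$ for $0\le i\le n$. It follows that $\tau_{\le n}GL\cong\tau_{\le n}G(N^+)$, and that $\Ext^n_R(\omega,V^+)\to\Ext^n_R(\omega,L)$ is surjective. Because of this surjectivity, the sequence $0\to K\to V^+\to L\to0$ induces a triangle
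$$\tau_{\le n}GK\to\tau_{\le n}G(V^+)\to\tau_{\le n}GL\to(\tau_{\le n}GK)[1].$$
Applying $F$, we get an exact sequence $O^j_n(V^+)\to O^j_n(N^+)\to O^{j+1}_n(K)$. Its outer terms vanish by \eqref{eq:V} and the induction hypothesis, so $O^j_n(N^+)=0$. Taking $N=M^+$ and using \eqref{eq:pp}, we conclude that $O^j_n(M)=0$ for every $M$.
\end{proof}

\begin{rem}
For $m>n$ and general $R$, we have not decided whether the converse of Lemma \ref{lem:cos} holds. Theorem \ref{thm:main} covers this case as well, but through the splitting condition \eqref{eq:split} rather than the cosyzygies of $\omega^+$.
\end{rem}

\section{\bf Symmetry of Strong Cograde Conditions}

For $l\ge1$ and $n\ge0$, consider the two conditions
\begin{align*}
\mathsf T(l,n):&\quad\sEcog\Tor^S_l(\omega,N)\ge n\ \text{ for all }N\in\Mod S,\\
\mathsf E(l,n):&\quad\sTcog\Ext_R^l(\omega,M)\ge n\ \text{ for all }M\in\Mod R.
\end{align*}
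They are relative forms of the $(l,n)$-conditions in \cite[2.4(7)]{HI}. Exchanging the two sides of $\omega$ gives conditions $\mathsf T(l,n)^{op}$ and $\mathsf E(l,n)^{op}$, and numbers $\delta_n(\omega_S)$.

\begin{lem}\label{lem:TE}
\begin{enumerate}
\item[]
\item $\mathsf E(l,n)\Leftrightarrow\mathsf T(l,n)^{op}$ and $\mathsf T(l,n)\Leftrightarrow\mathsf E(l,n)^{op}$.
\item If $\delta_n(_R\omega)\le m$, then $\mathsf T(m+1,n)$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $X$ is a submodule of $\Ext^l_R(\omega,M)$, then $X^+$ is a quotient of $\Tor^R_l(M^+,\omega)$, and $\Ext^i_{S^{op}}(\omega,X^+)\cong\Tor_i^S(\omega,X)^+$. If $Y$ is a quotient of $\Tor_l^R(N,\omega)$, then $Y^+$ is a submodule of $\Ext^l_R(\omega,N^+)$, and $\Tor^S_i(\omega,Y^+)\cong\Ext^i_{S^{op}}(\omega,Y)^+$. This proves the first equivalence; the second is symmetric.

(2) Let $X$ be a quotient of $T=\Tor^S_{m+1}(\omega,N)$. Let $I$ be the part in degrees $0,\dots,m+2$ of an injective resolution of $N^+$. Then $H^{m+1}(G'I)\cong T^+$ and $F'G'I\cong I$. Let $i<n$. By Lemma \ref{lem:cos}, $E^i\cong G'J$ for a complex $J$ of injectives in degrees $-m,\dots,0$. As $E^i$ is injective,
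$$\Hom_{R^{op}}(T^+,E^i)\cong\Hom_{\D(R^{op})}(G'I[m+1],G'J)\cong\Hom_{\D(S^{op})}(I[m+1],J).$$
This group is zero, because $I[m+1]$ has cohomology only in degrees $-m-1$ and $1$. Since $X^+\subseteq T^+$, we get $\Hom_{R^{op}}(X^+,E^i)=0$. Therefore
$$\Ext^i_R(\omega,X)^{++}\cong\Ext^i_R(\omega,X^{++})\cong\Ext^i_{R^{op}}(X^+,\omega^+)=0.\qedhere$$
\end{proof}

The case $a=0$ of the next theorem is \cite[Theorem 6.9]{TH2}. We follow the outline of that proof and of \cite[Theorem 4.1]{HI}, with Theorem \ref{thm:one} and Lemma \ref{lem:TE} taking the place of the strong cograde conditions in degrees at most $a$.

\begin{thm}\label{thm:sym}
Let $0\le a<b$. If $a\ge1$, assume that $\delta_a(_R\omega)\le a$ and $\delta_a(\omega_S)\le a$. Then the following are equivalent.
\begin{enumerate}
\item $\sEcog\Tor^S_i(\omega,N)\ge i$ for all $N\in\Mod S$ and $a<i\le b$.
\item $\sTcog\Ext^i_R(\omega,M)\ge i$ for all $M\in\Mod R$ and $a<i\le b$.
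\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:TE}(1) and symmetry, it suffices to prove $(1)\Rightarrow(2)$. Put $n=a+1$. We only have to deduce $\mathsf E(n,n)$ from $\mathsf T(n,n)$. Indeed, $\mathsf E(n,n)$ and $\mathsf E(n,n)^{op}$ then both hold, so $\delta_n\le n$ on both sides by Corollary \ref{cor:step} and Theorem \ref{thm:main}, and the argument can be repeated.

Let $X\subseteq\Ext^n_R(\omega,M)$. Then $\Tcog X\ge n-1$; this is trivial for $n=1$, and otherwise follows from Lemma \ref{lem:TE} applied to $\omega_S$. We must show that $T=\Tor^S_{n-1}(\omega,X)$ is zero. Let $I^\bullet$ be an injective resolution of $M$ and put $Z=\Coker({I^{n-1}}_*\to{I^n}_*)$, so that $X\subseteq Z$.

We claim that $T\to\Tor^S_{n-1}(\omega,Z)$ is the zero map. If $n=1$, the map $Z\to{I^2}_*$ vanishes on $X$, and by Fact \ref{fa}(2) it becomes injective after applying $\omega\otimes_S-$. The claim follows in this case. If $n\ge2$, let $Y$ be the complex ${I^0}_*\to\cdots\to{I^n}_*$. Then $FY$ is the complex $I^0\to\cdots\to I^n$, and the triangle $\tau_{\le n-1}GM\to Y\to Z[-n]\to(\tau_{\le n-1}GM)[1]$ gives an exact sequence
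$$0=H^1(FY)\to\Tor^S_{n-1}(\omega,Z)\to O^2_{n-1}(M)=0.$$
This proves the claim.

It follows that $T$ is a quotient of $\Tor^S_n(\omega,Z/X)$, so $GT\in\D^{\ge n}$ by $\mathsf T(n,n)$. Since $FX\in\D^{\le1-n}$ and $H^{1-n}(FX)=T$, we obtain
$$\Hom_R(T,T)\cong\Hom_{\D(R)}(FX,T[n-1])\cong\Hom_{\D(S)}(X,GT[n-1])=0.\qedhere$$
\end{proof}

\section{\bf Artin Algebras}

Let $\Lambda$ be an artin algebra with Matlis duality $D$, and take $R=S=\Lambda$ and $\omega=D(\Lambda)$. Then $\cU_m$ is the class of modules of injective dimension at most $m$. We take $P_\bullet$ minimal and write $\delta_n(\Lambda)$ for $\delta_n(\omega)$. By Proposition \ref{prop:semi},
\begin{equation}\label{eq:artin}
\delta_n(\Lambda)=\max_{1\le i\le n}\id_\Lambda\Omega^i=\max_{1\le i\le n}\pd_{\Lambda^{op}}\coOmega^i(\Lambda_\Lambda).
\end{equation}

\begin{cor}\label{cor:artin}
For $n\ge1$, the following are equivalent.
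\begin{enumerate}
\item Every finitely generated left $\Lambda$-module $M$ has an $n$-approximation $U\to M$ with $U$ finitely generated.
\item Every finitely generated right $\Lambda$-module $N$ admits a homomorphism $g:N\to V$, with $V$ finitely generated and $\pd_{\Lambda^{op}}V\le n$, such that $\Ext^i_{\Lambda^{op}}(g,\Lambda)$ is bijective for $1\le i\le n$.
\item $\pd_{\Lambda^{op}}\coOmega^i(\Lambda_\Lambda)\le n$ for $1\le i\le n$.
\end{enumerate}
\end{cor}

\begin{proof}
The duality $D$ exchanges (1) and (2). The module in Theorem \ref{thm:main}(2) is finitely generated, so (1) implies (3) by \eqref{eq:artin}. The converse follows from Theorem \ref{thm:main} and the last assertion of Theorem \ref{thm:one}.
\end{proof}

In \cite[Corollary 6.5]{TH2}, statement (1) is proved for right quasi Auslander $n$-Gorenstein algebras, that is, when the $i$-th term of the minimal injective resolution of $\Lambda_\Lambda$ has projective dimension at most $i+1$ for $0\le i<n$. By \eqref{eq:artin}, this assumption means that $\delta_i(\Lambda)\le i$ for all $i\le n$. Only the last of these $n$ inequalities is needed, and we will see that they are independent.

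Both of our families of examples come from one construction. Let $k$ be a field, and let $B$ be the algebra whose modules are the representations of the quiver with arrows
$$\gamma:z\to y,\qquad\varepsilon:w\to y,\qquad\alpha,\beta:y\to x,$$
subject to $\alpha\gamma=0=\beta\varepsilon$. We denote a simple module by its vertex $v$, and its projective cover by $P(v)$. The modules supported on $\{x,y\}$ are the modules over the Kronecker algebra $H$. Those supported on $\{x,y,z\}$ are the modules over an algebra $H'$ of global dimension $2$. Let $I(v)$ and $I'(v)$ be the injective envelopes of $v$ over $H$ and $H'$.

Choose sets $\Sigma_j$ of vertices for $j\in\mathbb Z$, almost all empty. The complexes $X$ of $B$-modules with $X^j$ supported on $\Sigma_j$ form the module category of a finite-dimensional algebra $\Lambda$. Its quiver has no oriented cycles, so its global dimension is finite. For a $B$-module $V$, let $V_{(j)}$ be $V$ placed in degree $j$, and let $\Delta_j(V)$ be the complex $V\stackrel{1}{\to}V$ in degrees $j$ and $j+1$. There are exact sequences
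\begin{equation}\label{eq:disc}
0\to V_{(j+1)}\to\Delta_j(V)\to V_{(j)}\to0.
\end{equation}
For $v\in\Sigma_j$, the projective cover of $v_{(j)}$ is the largest quotient of $\Delta_j(P(v))$ that is a $\Lambda$-module. Its injective envelope is the largest $\Lambda$-submodule of $\Delta_{j-1}(J)$, where $J$ is the injective envelope of $v$ over $B$. In particular:
\begin{enumerate}
\item[$(*)$] if a $\Lambda$-module is concentrated in degrees at most $0$, then the top of the $i$-th term of its minimal projective resolution is concentrated in degrees at most $i$.
\end{enumerate}

\begin{lem}\label{lem:block}
For $1\le n\le m$, there is a finite-dimensional $k$-algebra $\Lambda(n,m)$ of finite global dimension with $\delta_i=i$ for $i<n$ and $\delta_i=m$ for $i\ge n$.
\end{lem}

\begin{proof}
If $m=n$, take $\Sigma_j=\{y\}$ for $0\le j\le n$. Then $\Omega^i=y_{(i)}$ has injective dimension $i$ for $1\le i\le n$, and $\Omega^{n+1}=0$.

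Now let $p=m-n\ge1$ and $t=n-1$. Take $\Sigma_j=\{y\}$ for $-p\le j<0$ and $\Sigma_j=\{x,y\}$ for $0\le j\le t$. With $v\in\{x,y\}$, the indecomposable projective and injective modules are
\begin{align*}
\text{projective:}&\quad\Delta_j(y)\ (-p\le j<0),\quad\Delta_j(P(v))\ (0\le j<t),\quad P(v)_{(t)};\\
\text{injective:}&\quad y_{(-p)},\quad\Delta_j(y)\ (-p\le j<t),\quad I(x)_{(0)},\quad\Delta_j(I(x))\ (0\le j<t).
\end{align*}
By \eqref{eq:disc} we have $\id y_{(j)}=j+p$ and $\id I(x)_{(j)}=j$. Since $H$ is hereditary with indecomposable injectives $y$ and $I(x)$, every $H$-module $V$ satisfies $\id\Delta_j(V)\le1$ for $0\le j<t$ and $\id V_{(j)}\le j+p+1$ for $0\le j\le t$. So the global dimension is at most $t+p+1=m$. The exact sequence $0\to P(y)\to I(x)^2\to y^3\to0$, placed in degree $t$, shows that $\id P(y)_{(t)}=m$.

The injective modules of the form $\Delta_j(V)$ have resolutions by projective modules of the same form, and $(*)$ applies to the other two. Hence no $P(v)_{(t)}$ is a summand of $P_i$ for $i<t$, and so $\id P_i\le1$ for $i<t$. By induction, $\id\Omega^i\le i$ for $i\le t$.

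The $i$-th term of the minimal injective resolution of $y_{(t)}$ is the injective envelope of $y_{(t-i)}$, and it receives a non-zero map from $I(x)_{(0)}$ exactly when $i=t$. Thus $\Ext^t_\Lambda(I(x)_{(0)},y_{(t)})\ne0$. So $P(y)_{(t)}$ is a summand of $P_t$, and $\id P_t=m$. As $\id\Omega^t\le t<m$, this forces $\id\Omega^{t+1}=m$. Finally, for $1\le i\le t$ we have $\Omega^i\ne0$, so $[1_{\Omega^i}]\ne0$ by minimality, and $\id\Omega^i\ge i$. Now apply \eqref{eq:artin}.
\end{proof}

\begin{thm}\label{thm:real}
Let $(a_i)_{i\ge1}$ be a sequence of non-negative integers with maximum $a<\infty$. There is a finite-dimensional $k$-algebra $\Lambda$ with $\delta_i(\Lambda)=a_i$ for all $i$ if and only if the sequence is non-decreasing and $a_i\ge\min\{i,a\}$ for all $i$.

In particular, for any finite set $\mathcal N$ of positive integers, there is an algebra over which all modules have $n$-approximations if and only if $n\notin\mathcal N$.
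\end{thm}

\begin{proof}
The sequence $\delta_i(\Lambda)$ is non-decreasing by \eqref{eq:artin}. If $\delta_i(\Lambda)<i$, then $[1_{\Omega^i}]=0$, so $\Omega^i=0$ and the sequence is constant from $i$ on. This proves necessity.

Conversely, take $\Lambda=k$ if $a=0$, and $\Lambda=\prod_{n=1}^a\Lambda(n,a_n)$ otherwise. The value of $\delta_i$ for a product is the maximum of its values for the factors. This is $\max\{i,a_i\}=a_i$ for $i<a$, and $a=a_i$ for $i\ge a$.

For the last assertion, choose $a$ larger than every element of $\mathcal N$. Put $a_i=i+1$ for $i\in\mathcal N$, and $a_i=\min\{i,a\}$ for all other $i$.
\end{proof}

By Theorem \ref{thm:one}, a finitely generated $\Lambda$-module with an $n$-approximation has a finitely generated one. This fails for $(n,m)$-approximations with $m>n$, so the infinite construction in Theorem \ref{thm:main} cannot be avoided.

\begin{thm}\label{thm:big}
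For every $p\ge2$, there are a finite-dimensional $k$-algebra $\Lambda$ of finite global dimension and a simple $\Lambda$-module $M$ with the following properties.
\begin{enumerate}
\item Every left $\Lambda$-module has a $(2,5)$-approximation.
\item If $f:U\to M$ is a $(2,m)$-approximation with $U$ finitely generated, then $m\ge p+4$.
\end{enumerate}
\end{thm}

\begin{proof}
Take
$$\Sigma_j=\{z\}\ (-p\le j<0),\quad\Sigma_0=\Sigma_1=\Sigma_2=\{x,y,z\},\quad\Sigma_3=\{x,y,w\},\quad\Sigma_4=\{x,y\},$$
and $M=y_{(3)}$. Let $v$ range over $\{x,y\}$. The indecomposable projective $\Lambda$-modules are
\begin{gather*}
\Delta_j(z)\ (-p\le j<0),\qquad\Delta_j(P(z))\ (j=0,1),\qquad\Delta_j(P(v))\ (0\le j\le3),\\
P(w)_{(3)},\qquad P(z)_{(2)},\qquad P(v)_{(4)}.
\end{gather*}
The indecomposable injective $\Lambda$-modules are
\begin{gather*}
z_{(-p)},\qquad\Delta_j(z)\ (-p\le j\le1),\qquad I'(v)_{(0)},\qquad\Delta_j(I'(v))\ (j=0,1),\\
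J_v,\qquad w_{(3)},\qquad\Delta_3(I(v)),
\end{gather*}
where $J_v$ fits into an exact sequence $0\to\Delta_2(I(v))\to J_v\to w_{(3)}\to0$.

Put $L=\rad P(z)$ and $N=\rad P(w)$. These are non-isomorphic indecomposable $H$-modules of dimension vector $(1,1)$, so $\Hom_H(L,N)=0=\Ext^1_H(L,N)$. For any $H$-module $V$ we have $\Hom_{H'}(P(z),V)=0$, and hence
\begin{equation}\label{eq:z}
\Hom_{H'}(z,V)=0,\qquad\Ext^{i+1}_{H'}(z,V)\cong\Ext^i_H(L,V)\quad(i\ge0).
\end{equation}

(1) The list of injectives shows that $\id\Delta_j(V)\le2$ if $j\in\{0,1\}$ and $V$ is an $H'$-module, and also if $j\in\{2,3\}$ and $V$ is an $H$-module. By \eqref{eq:z}, the minimal injective resolution of $N$ over $H'$ involves only $I'(x)$ and $I'(y)$, and has length at most $1$. Thus $\id N_{(0)}\le1$. Three applications of \eqref{eq:disc} give $\id N_{(3)}\le4$, and the exact sequence
\begin{equation}\label{eq:w}
0\to N_{(3)}\to P(w)_{(3)}\to w_{(3)}\to0
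\end{equation}
gives $\id P(w)_{(3)}\le4$. So every indecomposable projective other than $P(z)_{(2)}$ and the $P(v)_{(4)}$ has injective dimension at most $4$.

These three exceptions are not summands of $P_0\oplus P_1$. Indeed, the injective modules of the form $\Delta_j(V)$, and the modules $\Delta_2(I(v))$, are resolved by projective modules of the same form. For $z_{(-p)}$ and $I'(v)_{(0)}$ use $(*)$. The module $w_{(3)}$ has the presentation $\Delta_3(P(y))\to P(w)_{(3)}\to w_{(3)}\to0$, and for $J_v$ use the horseshoe lemma. Hence $\id P_0\le4$ and $\id P_1\le4$. So $\id\Omega^1\le4$ and $\id\Omega^2\le5$, and Theorem \ref{thm:main} applies.

(2) Since $w_{(3)}$ is a summand of $D(\Lambda)$, the maps $\Ext^i_\Lambda(w_{(3)},f)$ are bijective for $i=1,2$. By \eqref{eq:w},
$$\Ext^1_\Lambda(w_{(3)},M)\cong\Hom_H(N,y)\ne0,\qquad\Ext^2_\Lambda(w_{(3)},M)\cong\Ext^1_H(N,y)=0.$$
Therefore there is a map $g:N_{(3)}\to U$ with $fg\ne0$, and $\Ext^1_\Lambda(N_{(3)},U)=0$.

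For a $\Lambda$-module $X$, let $\rho X$ be the subcomplex obtained by deleting the vector space at the source $w$. This defines an exact functor to complexes of $H'$-modules. Let $Z$ be the module of cocycles of $\rho U$ in degree $3$, and put $V=H^3(\rho U)$. Both are finite-dimensional $H$-modules. The image of $g$ lies in $Z$, and $f$ vanishes on coboundaries. So $\Hom_H(N,V)\ne0$.

The differential is injective on $(\rho U)^3/Z$, so $\Hom_\Lambda(N_{(3)},U/Z_{(3)})=0$. Hence $\Ext^1_H(N,Z)=\Ext^1_\Lambda(N_{(3)},Z_{(3)})$ embeds in $\Ext^1_\Lambda(N_{(3)},U)=0$. As $H$ is hereditary and $V$ is a quotient of $Z$, we get $\Ext^1_H(N,V)=0$. The Euler form of $H$ depends only on dimension vectors, so
$$\dim_k\Hom_H(L,V)-\dim_k\Ext^1_H(L,V)=\dim_k\Hom_H(N,V)>0.$$
By \eqref{eq:z}, $\Ext^1_{H'}(z,V)\ne0$. The spectral sequence
$$E_2^{r,s}=\Ext^r_{H'}(z,H^s(\rho U))\Longrightarrow H^{r+s}\RHom_{H'}(z,\rho U)$$
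is concentrated in the columns $r=0,1,2$. So $E_2^{1,3}$ survives, and
$$H^4\RHom_{H'}(z,\rho U)\ne0.$$

On the other hand, if $J$ is an indecomposable injective $\Lambda$-module other than $z_{(-p)}$, then $\rho J$ is acyclic or is one of the $I'(v)_{(0)}$. In both cases $\RHom_{H'}(z,\rho J)=0$. For $J=z_{(-p)}$, this complex has cohomology only in degree $-p$. Since $U$ has an injective resolution of length at most $m$, it follows that $\RHom_{H'}(z,\rho U)\in\D^{\le m-p}$. Thus $m-p\ge4$.
\end{proof}

\end{document}
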